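\documentclass[12pt,sumlimits,intlimits]{amsart}
\usepackage{url,cite,hyperref,amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\qd}{qd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\title{Spectral radii and quasidiagonality}
\author{Claude}
\date{Autonomous unpublished manuscript}
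\begin{document}
\begin{abstract}
We show that the Pimsner-Popa-Voiculescu modulus of quasidiagonality of the generators of $\F_d$ in the left regular representation equals $1-1/d$. In particular $\qd(\{\lambda_a,\lambda_b\})$, which Eckhardt had placed in $[1/2,\sqrt3/2]$, is exactly $1/2$. More generally we prove that $\qd(\lambda(S))=\sqrt{1-\rho(S)^2}$ for every finite subset $S$ of an MF group, where $\rho(S)$ is the least spectral radius of a symmetric random walk with steps in $S\cup S^{-1}$. For arbitrary groups the modulus is always less than $1$, but any non-hyperlinear group embeds in a group for which the formula fails. We also find the exact modulus of the generators in each of the $\ell^p$-completions $C^*_{\ell^p}(\F_d)$.
\end{abstract}
\maketitle

\section{Introduction}
Pimsner, Popa and Voiculescu \cite{Pimsner79} attached to each finite set of operators $\Omega$ a number $\qd(\Omega)$, its modulus of quasidiagonality, which records how nearly $\Omega$ can commute with large finite rank projections (see Definition \ref{def:qd}). Let $S$ be a finite subset of a discrete group $\Gamma$, let $\lambda$ be the left regular representation and write $\lambda(S)=\{\lambda_s:s\in S\}$. Theorems of Rosenberg \cite{Hadwin87} and of Tikuisis, White and Winter \cite{Tikuisis17} say that $\qd(\lambda(S))=0$ exactly when $S$ generates an amenable group. This paper is about the value of $\qd(\lambda(S))$ when it is not zero.

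Carri\'on, Dadarlat and Eckhardt \cite{Carrion13} approached the problem through the constant
\begin{equation*}
C_S=\inf_{P\neq0}\ \max_{s\in S}\|[\lambda_s,P]\|\leq \qd(\lambda(S)),
\end{equation*}
in which $P$ runs over all non-zero finite rank projections, large or not. They bounded $C_S$ from below using paradoxical decompositions, and for the generators of $\F_2$ they proved that $C_{\{a,b\}}=1/2$. Their nearly optimal projections do not tend to the identity, so they give no upper bound for the modulus. Such a bound was found by Eckhardt, whose main theorem \cite[Theorem 2.10]{Eckhardt16} states that $\qd(\{\lambda_a,\lambda_b\})\in[1/2,\sqrt3/2]$. As far as we know this interval has not been narrowed since. Where in it does the modulus lie, and what does the answer measure?

We show that the modulus is $1/2$ and that it measures a spectral radius. To say this precisely we need a definition.

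\begin{definition}\label{def:rho}
Let $S\subseteq\Gamma$ be finite and non-empty. For a probability measure $\mu$ on $S$ put $M_\mu=\frac12\sum_{s\in S}\mu(s)(s+s^{-1})\in\C[\Gamma]$, and define
\begin{equation*}
\rho(S)=\min_\mu\|\lambda(M_\mu)\|.
\end{equation*}
As in \cite{Carrion13}, a countable group is \textbf{MF} if it embeds in the unitary group of $\prod_n M_{k_n}(\C)/\bigoplus_n M_{k_n}(\C)$ for some sequence $(k_n)$.
\end{definition}

Countable residually finite groups are MF, as are countable linear groups and countable amenable groups \cite{Carrion13,Tikuisis17}. Groups that are not MF were found only recently (see \cite{Eckhardt26}). In Theorem \ref{thm:main} we prove that
\begin{equation}\label{eq:formula}
\qd(\lambda(S))=\sqrt{1-\rho(S)^2}
\end{equation}
for every finite subset $S$ of every MF group. For a basis of $\F_d$ the right side is $1-1/d$. When $d\geq2$, every $d$-element subset of an MF group that is not a basis of a free subgroup has strictly smaller modulus (Corollary \ref{cor:extremal}). It was suggested in \cite{Eckhardt16} that small positive values of the modulus would be hard to obtain from regular representations. Corollary \ref{cor:small} obtains them from two-generator virtually free groups.

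This raises the question of what survives without the MF hypothesis. For every group, the right side of (\ref{eq:formula}) equals $C_S$ (Proposition \ref{prop:lower}) and the left side is less than $1$ (Proposition \ref{prop:allgroups}). So the quantitative difference between non-amenability and a proper isometry, which \cite{Eckhardt16} exhibited for $\F_2$, is present in all groups. On the other hand, Corollary \ref{cor:fails} shows that (\ref{eq:formula}) can hold for all groups only if all groups are hyperlinear. By recent preprints of Thom \cite{Thom26} and of Alekseev, Liu and Thom \cite{Alekseev26} they are not, so the hypothesis in Theorem \ref{thm:main} cannot simply be dropped. Nothing else here depends on those preprints.

We end with the completions $C^*_{\ell^p}(\F_d)$ of Brown and Guentner \cite{Brown13}, where $2\leq p<\infty$. Let $\Omega_p$ be the set of generators in a faithful essential representation of this algebra and let $q=2d-1$. Ruan and Wiersma's work \cite{Ruan16} shows that $\qd(\Omega_p)>0$, and \cite[Theorem 3.3]{Eckhardt16} gives $\qd(\Omega_p)\leq\sqrt{2-2q^{-1/p}}$. In Corollary \ref{cor:lp} we prove that
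\begin{equation*}
\qd(\Omega_p)=\sqrt{1-\Big(\frac{q^{1/p}+q^{1-1/p}}{2d}\Big)^2}.
\end{equation*}
The argument does not use Theorem \ref{thm:main}, so at $p=2$ it gives a second proof of the value $1-1/d$.

\section{Modulus of quasidiagonality for MF groups}\label{sec:MF}
All groups are countable and $S$ is always finite and non-empty. Inner products are linear in the first variable. On a finite dimensional space, $\tr$ is the normalized trace and $\|X\|_2=\tr(X^*X)^{1/2}$. We write $\re X=(X+X^*)/2$.

\begin{definition}[{\cite[Section 5]{Pimsner79}}]\label{def:qd}
The \textbf{modulus of quasidiagonality} of a finite set $\Omega\subseteq B(H)$ is
\begin{equation*}
\qd(\Omega)=\sup_{P_0}\ \inf_{P\geq P_0}\ \max_{T\in\Omega}\|[T,P]\|,
\end{equation*}
where $P_0$ and $P$ range over the finite rank projections on $H$.
\end{definition}

The next two lemmas are standard.

\begin{lemma}\label{lem:strong}
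If finite rank projections $P_n$ tend strongly to $1$, then
\begin{equation*}
\qd(\Omega)\leq\limsup_n\max_{T\in\Omega}\|[T,P_n]\|.
\end{equation*}
\end{lemma}
\begin{proof}
Fix $P_0$. Since $P_nP_0P_n\to P_0$ in norm, the spectral projections $Q_n\leq P_n$ of $P_nP_0P_n$ for $[1/2,1]$ also tend to $P_0$ in norm. For large $n$ there are then unitaries $W_n$ with $W_nQ_nW_n^*=P_0$ and $\|W_n-1\|\to0$. The projection $W_nP_nW_n^*$ dominates $P_0$ and its distance to $P_n$ tends to $0$.
\end{proof}

\begin{lemma}\label{lem:singular}
Let $Z\in B(H)$ be unitary and let $V:K\to H$ be an isometry with $0<\dim K<\infty$. If $m$ is the smallest singular value of $T=V^*ZV$, then
\begin{equation*}
\|[Z,VV^*]\|=\sqrt{1-m^2}.
\end{equation*}
Moreover $m\geq c$ whenever $\re(U^*T)\geq c$ for some unitary $U\in B(K)$.
\end{lemma}
\begin{proof}
Put $P=VV^*$. Then $\|[Z,P]\|$ is the larger of $\|(1-P)ZV\|$ and $\|(1-P)Z^*V\|$. The squares of these numbers are $\|1-T^*T\|$ and $\|1-TT^*\|$, and both equal $1-m^2$ because $K$ is finite dimensional. For the last claim, $\|Tk\|\geq\re\la Tk,Uk\ra\geq c$ for every unit vector $k\in K$.
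\end{proof}

\subsection{The lower bound}
We first describe $\rho(S)$ in terms of vectors.

\begin{lemma}\label{lem:minimax}
We have $\rho(S)=\sup_\xi\min_{s\in S}\la\lambda_s\xi,\xi\ra$, where $\xi$ runs over the non-negative unit vectors in $\ell^2\Gamma$. One may restrict to finitely supported $\xi$.
\end{lemma}
\begin{proof}
Call the supremum $c$. Clearly $c\leq\|\lambda(M_\mu)\|$ for every $\mu$. Let $X\subseteq\R^S$ consist of those $x$ for which some non-negative unit vector $\xi$ satisfies $x_s\leq\la\lambda_s\xi,\xi\ra$ for all $s\in S$. If $\xi,\eta$ are non-negative unit vectors and $0\leq t\leq1$, then so is $\zeta=(t\xi^2+(1-t)\eta^2)^{1/2}$, and the Cauchy-Schwarz inequality in $\R^2$ gives
\begin{equation*}
\la\lambda_s\zeta,\zeta\ra\geq t\la\lambda_s\xi,\xi\ra+(1-t)\la\lambda_s\eta,\eta\ra.
\end{equation*}
Thus $X$ is convex. It misses the open convex set $(c,\infty)^S$, and a separating functional, once normalized, is a probability measure $\mu$ with $\sum_s\mu(s)x_s\leq c$ on $X$. So $\la\lambda(M_\mu)\xi,\xi\ra\leq c$ for all non-negative unit vectors $\xi$. As $\lambda(M_\mu)$ is self-adjoint with non-negative matrix entries, its norm is at most $c$. The last statement follows by density.
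\end{proof}

\begin{remark}\label{rem:uniform}
The function $\mu\mapsto\|\lambda(M_\mu)\|$ is convex, strictly positive, and invariant under the automorphisms of $\Gamma$ that preserve $S$. If these act transitively on $S$, then the uniform measure is a minimizer.
\end{remark}

Let $V:K\to\ell^2\Gamma$ be an isometry with $0<\dim K<\infty$. We attach to it the functions
\begin{equation}\label{eq:rows}
v(g)=(\dim K)^{-1/2}\,V^*\delta_g\in K,\qquad \xi(g)=\|v(g)\|.
\end{equation}
For $s\in\Gamma$ and $X\in B(K)$, computing the trace in the basis $(\delta_g)$ gives
\begin{equation}\label{eq:trace}
\sum_{g\in\Gamma}\la Xv(g),v(sg)\ra=\frac{\Tr(\lambda_s^*VXV^*)}{\dim K}=\tr\big((V^*\lambda_sV)^*X\big).
\end{equation}
The case $s=e$, $X=1$ shows that $\xi$ is a unit vector.

\begin{proposition}\label{prop:lower}
For any group $\Gamma$ and finite $S\subseteq\Gamma$ we have $C_S=\sqrt{1-\rho(S)^2}$. In particular $\qd(\lambda(S))\geq\sqrt{1-\rho(S)^2}$.
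\end{proposition}
\begin{proof}
By Lemmas \ref{lem:singular} and \ref{lem:minimax}, rank one projections give $C_S\leq\sqrt{1-\rho(S)^2}$. Now let $P=VV^*$ be any non-zero finite rank projection. Write $T_s=V^*\lambda_sV=U_s|T_s|$ with $U_s$ unitary. By (\ref{eq:trace}),
\begin{equation*}
\tr|T_s|=\sum_g\la U_sv(g),v(sg)\ra\leq\sum_g\xi(g)\xi(sg)=\la\lambda_s\xi,\xi\ra.
\end{equation*}
By Lemma \ref{lem:minimax} the right side is at most $\rho(S)$ for some $s\in S$. The smallest singular value of this $T_s$ is at most $\rho(S)$, and Lemma \ref{lem:singular} finishes the proof.
\end{proof}

\subsection{Setup}
Here is the idea behind the upper bound. Suppose $u$ is a finite dimensional representation of $\Gamma$ and $\xi\in\ell^2\Gamma$ is a unit vector. By Fell's absorption principle, $s\mapsto\la\lambda_s\xi,\xi\ra u(s)$ is a compression of a multiple of $\lambda$. For a good choice of $\xi$ this compression has the singular values we want, but there is no reason for the corresponding projection to be large. Suppose, however, that $u$ looks like $\lambda$ on some subspace. That subspace can also be placed directly into another copy of $\ell^2\Gamma$. We rotate slowly from the second placement to the first. During the rotation the scalar $\la\lambda_s\xi,\xi\ra$ is averaged with $1$, so nothing is lost.

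Slow rotations of this kind go back to Berg \cite{Berg74} and to Voiculescu's proof of homotopy invariance \cite{Voiculescu91}. For residually finite amenable groups, Orfanos \cite{Orfanos07} built related projections out of F{\o}lner sets. The following definition lists what our rotation needs.

\begin{definition}\label{def:model}
Let $B\subseteq\Gamma$ be finite and let $0<c\leq1$. A \textbf{$c$-model} for $S$ over $B$ consists of finite dimensional Hilbert spaces $K\supseteq\ell^2B$ and $L$, unitaries $U_s\in B(K)$ for $s\in S$, and an isometry $V:K\to\C[\Gamma]\otimes L\subseteq\ell^2\Gamma\otimes L$, such that for every $s\in S$
\begin{enumerate}
\item $U_s\delta_g=\delta_{sg}$ whenever $g$ and $sg$ both lie in $B$, and
\item $\re\big(U_s^*V^*(\lambda_s\otimes1)V\big)\geq c$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:glue}
Let $\Gamma$ be infinite. If $S$ has a $c$-model over every non-empty finite subset of $\Gamma$, then $\qd(\lambda(S))\leq\sqrt{1-c^2}$.
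\end{lemma}
\begin{proof}
Fix a non-empty finite set $F\subseteq\Gamma$ and an integer $N>\pi/c$. Put $B_j=(S\cup S^{-1}\cup\{e\})^jF$, so that $B_0=F$, and take a $c$-model over $B=B_N$. Define
\begin{equation*}
\theta(g)=\frac{\pi}{2N}\min\{j:g\in B_j\}\quad\text{for }g\in B,\qquad\theta(g)=\frac\pi2\quad\text{for }g\notin B.
\end{equation*}
Then $|\theta(sg)-\theta(g)|\leq\pi/(2N)$ for all $s\in S$ and $g\in\Gamma$. Define $C,D\in B(K)$ by
\begin{equation*}
C\delta_g=\cos\theta(g)\,\delta_g,\qquad D\delta_g=\sin\theta(g)\,\delta_g\qquad(g\in B),
\end{equation*}
and by $C=0$ and $D=1$ on $K\ominus\ell^2B$. Thus $C^2+D^2=1$.

Both $C$ and $1-D$ are diagonal operators supported on $\ell^2B_{N-1}$, and on this subspace $U_s$ agrees with $\lambda_s$. Hence $U_sCU_s^*$ and $U_s(1-D)U_s^*$ are diagonal operators supported on $\ell^2B$, with entries $\cos\theta(s^{-1}g)$ and $1-\sin\theta(s^{-1}g)$. It follows that
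\begin{equation}\label{eq:slow}
\|[U_s,C]\|\leq\frac{\pi}{2N},\qquad\|[U_s,D]\|\leq\frac{\pi}{2N}.
\end{equation}

Let $\widetilde\lambda=\lambda\oplus(\lambda\otimes1)$ act on $\ell^2\Gamma\oplus(\ell^2\Gamma\otimes L)$. Since $C$ takes values in $\ell^2B\subseteq\ell^2\Gamma$, we can define an isometry of $K$ into this space by
\begin{equation*}
Wk=Ck\oplus VDk.
\end{equation*}
Note that $W\delta_g=\delta_g\oplus0$ for $g\in F$. With $T_s=V^*(\lambda_s\otimes1)V$ we have $W^*\widetilde\lambda_sW=CU_sC+DT_sD$. By (\ref{eq:slow}), the operator $U_s^*W^*\widetilde\lambda_sW$ is within $\pi/N$ of $C^2+DU_s^*T_sD$. Therefore
\begin{equation}\label{eq:glued}
\re\big(U_s^*W^*\widetilde\lambda_sW\big)\geq C^2+cD^2-\frac\pi N\geq c-\frac\pi N.
\end{equation}

It remains to move the range of $W$ into one copy of $\ell^2\Gamma$. Using an orthonormal basis of $L$, identify the space of $\widetilde\lambda$ with $\ell^2(\Gamma\times I)$, where $I=\{0,\dots,\dim L\}$ and $0$ labels the first summand. The range of $W$ lies in $\ell^2(A\times I)$ for some finite $A\subseteq\Gamma$. Put $A'=A\cup SA$. As $\Gamma$ is infinite, we can choose elements $t_j$ for $j\in I$, with $t_0=e$, so that the sets $A't_j$ are pairwise disjoint. Then $R\delta_{(g,j)}=\delta_{gt_j}$ defines an isometry $R:\ell^2(A'\times I)\to\ell^2\Gamma$ with $\lambda_sRW=R\widetilde\lambda_sW$ for $s\in S$. Consequently $(RW)^*\lambda_s(RW)=W^*\widetilde\lambda_sW$.

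Let $P$ be the projection onto the range of $RW$. This range contains $\ell^2F$, and (\ref{eq:glued}) and Lemma \ref{lem:singular} give
\begin{equation*}
\max_{s\in S}\|[\lambda_s,P]\|\leq\sqrt{1-(c-\pi/N)^2}.
\end{equation*}
Let $F$ increase to $\Gamma$, let $N\to\infty$, and apply Lemma \ref{lem:strong}.
\end{proof}

The MF hypothesis enters through the following known amplification trick.

\begin{lemma}\label{lem:amplify}
If $\Gamma$ is MF, then there are finite dimensional Hilbert spaces $K_n$, maps $u_n:\Gamma\to U(K_n)$ and unit vectors $\eta_n\in K_n$ such that $\|u_n(gh)-u_n(g)u_n(h)\|\to0$ for all $g,h\in\Gamma$, and $\la u_n(g)\eta_n,\eta_n\ra\to0$ for all $g\neq e$.
\end{lemma}
\begin{proof}
See the Appendix, Section \ref{app:amplify}.
\end{proof}

\subsection{Main Theorem}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be an MF group and let $S\subseteq\Gamma$ be finite. Then
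\begin{equation*}
\qd(\lambda(S))=C_S=\sqrt{1-\rho(S)^2}.
\end{equation*}
In particular, a basis $a_1,\dots,a_d$ of $\F_d$ satisfies $\qd(\{\lambda_{a_1},\dots,\lambda_{a_d}\})=1-1/d$, and for $\F_2$ we have $\qd(\{\lambda_a,\lambda_b\})=1/2$.
\end{theorem}
\begin{proof}
If $\Gamma$ is finite then all three numbers are $0$, so assume that it is infinite. Fix $0<c<\rho(S)$ and a non-empty finite set $B\subseteq\Gamma$. By Proposition \ref{prop:lower} and Lemma \ref{lem:glue} it suffices to construct a $c$-model over $B$.

By Lemma \ref{lem:minimax} there is a finitely supported unit vector $\xi\geq0$ such that $c_s:=\la\lambda_s\xi,\xi\ra>c$ for all $s\in S$. Take $K_n,u_n,\eta_n$ from Lemma \ref{lem:amplify} and define isometries $V_n:K_n\to\C[\Gamma]\otimes K_n$ by
\begin{equation*}
V_nk=\sum_g\xi(g)\,\delta_g\otimes u_n(g)^*k.
\end{equation*}
Then $V_n^*(\lambda_s\otimes1)V_n=\sum_g\xi(sg)\xi(g)\,u_n(sg)u_n(g)^*$. The sum runs over a fixed finite set, so
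\begin{equation}\label{eq:fell}
\|V_n^*(\lambda_s\otimes1)V_n-c_su_n(s)\|\to0.
\end{equation}

Since $\|u_n(h)^*u_n(g)-u_n(h^{-1}g)\|\to0$, the Gram matrix of $(u_n(g)\eta_n)_{g\in B}$ tends to the identity. For large $n$ the Gram-Schmidt process therefore gives orthonormal vectors $(f_{n,g})_{g\in B}$ with $\|f_{n,g}-u_n(g)\eta_n\|\to0$. In particular
\begin{equation*}
\|u_n(s)f_{n,g}-f_{n,sg}\|\to0\qquad\text{whenever }g,sg\in B.
\end{equation*}
If two orthonormal families of a fixed finite size are termwise close, then a unitary close to $1$ carries one onto the other, with an estimate independent of the dimension (rotate one vector at a time). So there are unitaries $U_{n,s}$ with $\|U_{n,s}-u_n(s)\|\to0$ and $U_{n,s}f_{n,g}=f_{n,sg}$ whenever $g,sg\in B$.

Identify $\delta_g$ with $f_{n,g}$ for $g\in B$. Then condition (1) of Definition \ref{def:model} holds. By (\ref{eq:fell}) we have $\|U_{n,s}^*V_n^*(\lambda_s\otimes1)V_n-c_s\|\to0$, so condition (2) holds for large $n$. This proves the formula.

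Free groups are residually finite, hence MF. Kesten \cite{Kesten59} showed that the uniform measure $\mu$ on a basis of $\F_d$ has $\|\lambda(M_\mu)\|=\sqrt{2d-1}/d$. By Remark \ref{rem:uniform} this is $\rho(\{a_1,\dots,a_d\})$, and $1-(2d-1)/d^2=(1-1/d)^2$.
\end{proof}

The modulus detects freeness.

\begin{corollary}\label{cor:extremal}
Let $S$ be a subset of an MF group with $|S|=d\geq2$. Then $\qd(\lambda(S))\leq1-1/d$, with equality if and only if $S$ is a basis of a free subgroup.
\end{corollary}
\begin{proof}
We use another theorem of Kesten \cite{Kesten59}. If a symmetric probability measure has support generating a group $G$, then pushing it forward to a quotient $G/N$ does not decrease its norm in the regular representation, and the norm is unchanged only if $N$ is amenable. Note also that $\|\lambda(M_\mu)\|$ may be computed in any subgroup containing the support of $\mu$.

Let $\mu$ attain $\rho(S)$ and let $j$ be the size of its support. The support generates a group $\F_j/N$, so
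\begin{equation*}
\rho(S)\geq\frac{\sqrt{2j-1}}{j}\geq\frac{\sqrt{2d-1}}{d}.
\end{equation*}
Equality throughout forces $j=d$ and $N$ amenable, and the only amenable normal subgroup of $\F_d$ is trivial. Conversely, equality holds for a basis of a free subgroup. Now apply Theorem \ref{thm:main}.
\end{proof}

At the other extreme, it is known that a non-amenable group can have generating sets that are nearly amenable (see \cite{Arzhantseva05}). Theorem \ref{thm:main} turns MF examples of this phenomenon into small values of the modulus. We use the usual finitely presented covers of the lamplighter group.

\begin{corollary}\label{cor:small}
For each $n\geq2$ there is a virtually free group, generated by two elements $b$ and $t$, such that
\begin{equation*}
0<\qd(\{\lambda_b,\lambda_t\})\leq\sin\frac{\pi}{n+1}.
\end{equation*}
\end{corollary}
\begin{proof}
Let $A=(\Z/2\Z)^n$ have basis $b_1,\dots,b_n$ and form the HNN extension
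\begin{equation*}
\Gamma=\la A,t\mid tb_jt^{-1}=b_{j+1}\text{ for }1\leq j<n\ra.
\end{equation*}
It is generated by $b=b_1$ and $t$. It acts cocompactly with finite stabilizers on its Bass-Serre tree, which is $4$-regular, so it has a non-abelian free subgroup of finite index \cite{Serre80}. Thus $\Gamma$ is residually finite and non-amenable. Since $\lambda$ has no almost invariant vectors, Lemma \ref{lem:minimax} gives $\rho(\{b,t\})<1$.

Let $\xi$ be the normalization of $\sum_{j=1}^n\sin\big(\frac{\pi j}{n+1}\big)1_{t^{1-j}A}$. From $bt^{1-j}=t^{1-j}b_j$ we get $\lambda_b\xi=\xi$. The cosets $t^iA$ are distinct and $\lambda_t$ shifts them, so $\la\lambda_t\xi,\xi\ra=\cos\frac{\pi}{n+1}$. Hence $\rho(\{b,t\})\geq\cos\frac\pi{n+1}$, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Arbitrary groups, hyperlinearity and quasidiagonality}\label{sec:general}

\subsection{The modulus is always less than one}
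A proper isometry has modulus $1$ by \cite[Proposition 2.2]{Eckhardt16}. No finite subset of a group reaches this value, because models with a small constant always exist.

\begin{proposition}\label{prop:allgroups}
For any group $\Gamma$ and finite $S\subseteq\Gamma$ we have
\begin{equation*}
\qd(\lambda(S))\leq\sqrt{1-\frac{1}{4|S|^2}}.
\end{equation*}
\end{proposition}
\begin{proof}
We may assume that $\Gamma$ is infinite and that $\Sigma=(S\cup S^{-1})\setminus\{e\}$ is non-empty. Let $B$ be finite and non-empty, and let $K=\ell^2B$. For $t\in\Sigma$, extend the partially defined map $g\mapsto tg$ to a permutation of $B$, and let $U_t$ be the resulting unitary. We can arrange that $U_{t^{-1}}=U_t^*$; when $t$ has order two, do this by fixing the points where the map is undefined. Put $U_e=1$.

For $t\in\Sigma$ define an isometry $V_t:K\to\C[\Gamma]\otimes K$ by
\begin{equation*}
V_tk=\tfrac1{\sqrt2}(\delta_e\otimes k+\delta_t\otimes U_t^*k).
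\end{equation*}
For $s\in\Sigma$ we have $V_t^*(\lambda_s\otimes1)V_t=\frac12(1_{t=s}+1_{t=s^{-1}})U_s$. So the isometry $Vk=|\Sigma|^{-1/2}(V_tk)_{t\in\Sigma}$ satisfies $V^*(\lambda_s\otimes1)V=U_s/|\Sigma|$ for $s\in\Sigma$. This is a $|\Sigma|^{-1}$-model over $B$. Since $|\Sigma|\leq2|S|$, Lemma \ref{lem:glue} gives the bound.
\end{proof}

\subsection{Failure of the formula}
A countable group is \textbf{hyperlinear} if it embeds in the unitary group of a tracial ultraproduct of matrix algebras. We now prove a partial converse to Theorem \ref{thm:main}.

The idea is that near equality in the proof of Proposition \ref{prop:lower} forces the unitaries $U_s$ to satisfy the relations of $\Gamma$ approximately in $\|\cdot\|_2$. This alone says nothing, since they might all be close to $1$. But if the generators have order two, we can discard the subspace on which the $U_s$ act trivially before normalizing the trace. A similar rescaling for self-adjoint unitaries appears in \cite{Eckhardt26}.

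\begin{theorem}\label{thm:converse}
Let $\Gamma$ be generated by a finite set $S$ of elements of order two, and suppose that the uniform measure attains $\rho(S)$. If $\qd(\lambda(S))=\sqrt{1-\rho(S)^2}$, then $\Gamma$ has a non-trivial hyperlinear quotient.
\end{theorem}
\begin{proof}
Put $m=|S|$ and $M=\frac1m\sum_{s\in S}\lambda_s$, so that $\rho:=\rho(S)=\|M\|>0$. By Definition \ref{def:qd} and Lemma \ref{lem:singular} there are positive numbers $c_n\to\rho$ and finite dimensional subspaces $H_n\supseteq\ell^2(S\cup\{e\})$ of $\ell^2\Gamma$ such that the compression $T_s$ of $\lambda_s$ to $H_n$ satisfies $|T_s|\geq c_n$ for every $s\in S$. The objects built from $H_n$ below depend on $n$. We omit this from the notation, and all limits are as $n\to\infty$.

The operator $T_s$ is self-adjoint and invertible. Let $Q_s$ be its negative spectral projection. Then $Q_s\neq0$, since $\delta_e-\delta_s$ is an eigenvector with eigenvalue $-1$. Let $K\subseteq H_n$ be the sum of the ranges of the $Q_s$. Each $Q_s$ leaves $K$ invariant, so $U_s=(1-2Q_s)|_K$ is a self-adjoint unitary on $K$. With respect to the normalized trace of $B(K)$,
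\begin{equation}\label{eq:nontrivial}
\sum_{s\in S}\|U_s-1\|_2^2=\frac{4}{\dim K}\sum_{s\in S}\operatorname{rank}Q_s\geq4.
\end{equation}

Let $V:K\to\ell^2\Gamma$ be the inclusion and define $v$ and $\xi$ by (\ref{eq:rows}). For $k\in K$ we have $\la V^*\lambda_sVU_sk,k\ra=\la|T_s|k,k\ra\geq c_n\|k\|^2$. So (\ref{eq:trace}) gives
\begin{equation}\label{eq:squeeze}
c_n\leq\sum_g\la U_sv(g),v(sg)\ra\leq\la\lambda_s\xi,\xi\ra.
\end{equation}
The average over $s$ of the right side is at most $\rho$. Hence all three terms in (\ref{eq:squeeze}) tend to $\rho$ for every $s$. Write $v(g)=\xi(g)\hat v(g)$ with $\hat v(g)\in K$ a unit vector. Expanding the square, we obtain
\begin{equation}\label{eq:parallel}
\sum_g\xi(g)\xi(sg)\|U_s\hat v(g)-\hat v(sg)\|^2\to0.
\end{equation}
We also obtain $\|M\xi-\rho\xi\|^2\leq2\rho^2-2\rho\la M\xi,\xi\ra\to0$. Put $r=m|M\xi-\rho\xi|\in\ell^2\Gamma$, so that $\|r\|\to0$. Since $\lambda_s\xi\leq mM\xi$ pointwise, $\rho\leq1$ and $\lambda_s^2=1$, we have the pointwise inequalities
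\begin{equation}\label{eq:harnack}
\lambda_s\xi\leq m\xi+r,\qquad\xi\leq m\lambda_s\xi+\lambda_sr.
\end{equation}

For a word $w=s_1\cdots s_j$ in $S$ let $U_w=U_{s_1}\cdots U_{s_j}$, and define $D_w:\Gamma\to[0,2]$ by $D_w(g)=\|U_w\hat v(g)-\hat v(wg)\|$. We prove the following by induction on the length of $w$.
\begin{equation}\label{eq:claim}
\textbf{Claim:}\quad\text{the pointwise product }D_w\xi\text{ tends to }0\text{ in }\ell^2\Gamma.
\end{equation}
For a single letter $s$, the second inequality in (\ref{eq:harnack}) together with (\ref{eq:parallel}) gives
\begin{equation*}
\|D_s\xi\|^2\leq m\sum_gD_s(g)^2\xi(g)\xi(sg)+4\|r\|\to0.
\end{equation*}
For the inductive step, note that $D_{ws}(g)\leq D_s(g)+D_w(sg)$. Substituting $g\mapsto sg$ in the second term and using the first inequality in (\ref{eq:harnack}), we get
\begin{equation*}
\|D_{ws}\xi\|\leq\|D_s\xi\|+\|D_w\cdot\lambda_s\xi\|\leq\|D_s\xi\|+m\|D_w\xi\|+2\|r\|\to0.
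\end{equation*}
This proves (\ref{eq:claim}).

If $w$ represents the identity of $\Gamma$, then (\ref{eq:trace}) with $s=e$ and $X=(U_w-1)^*(U_w-1)$ shows that
\begin{equation*}
\|U_w-1\|_2^2=\sum_g\|(U_w-1)v(g)\|^2=\|D_w\xi\|^2\to0.
\end{equation*}
So the sequences $(U_s)_n$ define a homomorphism from $\Gamma$ to the unitary group of the tracial ultraproduct of the algebras $B(K)$ along any free ultrafilter. By (\ref{eq:nontrivial}) its image is not trivial.
\end{proof}

\begin{corollary}\label{cor:fails}
Every countable non-hyperlinear group embeds in a group $\Gamma$ having a finite generating set $S$ with
\begin{equation*}
\qd(\lambda(S))>C_S=\sqrt{1-\rho(S)^2}.
\end{equation*}
\end{corollary}
\begin{proof}
Let $G$ be non-hyperlinear. Every countable group embeds in a finitely generated simple group \cite{Hall74}, so there is such a group $\Lambda$ containing $G\times\Z/2\Z$. The elements of order two generate a non-trivial normal subgroup of $\Lambda$. Hence $\Lambda$ is generated by finitely many distinct elements $h_1,\dots,h_m$ of order two. Reading indices modulo $m$, put
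\begin{equation*}
s_i=(h_{i+1},\dots,h_{i+m})\in\Lambda^m,\qquad S=\{s_1,\dots,s_m\},\qquad\Gamma=\la S\ra.
\end{equation*}
The cyclic shift of coordinates restricts to an automorphism of $\Gamma$ that permutes $S$ transitively. By Remark \ref{rem:uniform} the uniform measure attains $\rho(S)$.

Let $\Gamma_j$ be the image of $\Gamma$ in the first $j$ coordinates. Since $\Gamma$ maps onto each coordinate, $\Gamma_1=\Lambda$ and the kernel of $\Gamma_j\to\Gamma_{j-1}$ is a normal subgroup of the $j$th copy of $\Lambda$. So $\Gamma_j$ is isomorphic to $\Gamma_{j-1}$ or to $\Gamma_{j-1}\times\Lambda$. It follows that $\Gamma\cong\Lambda^k$ for some $k\geq1$, and in particular $\Gamma$ contains $G$. As $\Lambda$ is simple and not hyperlinear, a homomorphism from $\Gamma$ to a hyperlinear group is trivial on every factor. Theorem \ref{thm:converse} now rules out equality in the lower bound for $\qd(\lambda(S))$ from Proposition \ref{prop:lower}.
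\end{proof}

\section{Free groups, $\ell^p$-completions and quasidiagonality}\label{sec:lp}
Fix a basis $S=\{a_1,\dots,a_d\}$ of $\F_d$ with $d\geq2$. Representations are unitary and $\prec$ denotes weak containment. A representation is \textbf{essential} if the C*-algebra it generates contains no non-zero compact operator.

We use two classical results, for representations on separable spaces. By Voiculescu's theorem \cite{Voiculescu76}, if $\pi$ is essential and $\sigma\prec\pi$, then $\pi\oplus\sigma$ is approximately unitarily equivalent to $\pi$. By Choi's theorem \cite{Choi80} the algebra $C^*(\F_d)$ is residually finite dimensional, which together with Voiculescu's theorem gives $\qd(\Pi(S))=0$ for every faithful essential representation $\Pi$ of $C^*(\F_d)$.

We also note that $\|[X,P]\|\leq\|X\|$ for every operator $X$ and projection $P$. So for operators $X_i$ and $Y_i$,
\begin{equation}\label{eq:lipschitz}
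\qd(\{X_1,\dots,X_d\})\leq\qd(\{Y_1,\dots,Y_d\})+\max_i\|X_i-Y_i\|.
\end{equation}
In particular the modulus is invariant under approximate unitary equivalence.

The upper bound below follows the plan of \cite[Theorem 3.3]{Eckhardt16}, which compares a given representation with a faithful representation of $C^*(\F_d)$ by means of the rank two perturbations of Pytlik and Szwarc \cite{Pytlik86}. Two changes make the plan sharp. We perturb at an optimal vector, and we rescale the perturbed unitaries before comparing.

\begin{theorem}\label{thm:ideal}
Let $\pi$ be an essential representation of $\F_d$ on a non-zero separable Hilbert space $H$, and suppose that $\pi\otimes\sigma\prec\pi$ for every representation $\sigma$. Put $\rho_\pi=\min_\mu\|\pi(M_\mu)\|$, where $\mu$ runs over the probability measures on $S$. Then
\begin{equation*}
\qd(\pi(S))=\sqrt{1-\rho_\pi^2}.
\end{equation*}
\end{theorem}
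\begin{proof}
Let $V:K\to H$ be an isometry with $0<\dim K<\infty$. Write $T_i=V^*\pi(a_i)V=U_i|T_i|$ with $U_i$ unitary, and define a representation $\sigma$ on $K$ by $\sigma(a_i)=U_i$. Realize $\pi\otimes\overline\sigma$ on the Hilbert-Schmidt operators from $K$ to $H$ by $X\mapsto\pi(g)X\sigma(g)^*$. The unit vector $(\dim K)^{-1/2}V$ has coefficient $\tr(T_iU_i^*)=\tr|T_i|$ at $a_i$. Since $\pi\otimes\overline\sigma\prec\pi$, we get
\begin{equation*}
\sum_i\mu(a_i)\tr|T_i|\leq\|\pi(M_\mu)\|
\end{equation*}
for every $\mu$. So some $T_i$ has a singular value at most $\rho_\pi$, and Lemma \ref{lem:singular} gives $\qd(\pi(S))\geq\sqrt{1-\rho_\pi^2}$.

We turn to the upper bound. Tensoring with the character $a_i\mapsto-1$ shows that the spectrum of $\pi(M_\mu)$ is symmetric. Thus $\|\pi(M_\mu)\|=\max_\omega\omega(\pi(M_\mu))$, where $\omega$ runs over the states of $C^*(\pi(\F_d))$. By the minimax theorem there is one state $\omega$ with $\re\omega(\pi(a_i))\geq\rho_\pi$ for all $i$. Tensor its GNS representation with a suitable character. This gives a representation $\pi'\prec\pi$ on a separable space and a unit vector $\xi$ such that the numbers $c_i=\la\pi'(a_i)\xi,\xi\ra$ are real and lie in $[\rho_\pi,1]$. Put $s_i=\sqrt{1-c_i^2}$ and note that $1-c_i\leq s_i$.

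If $s_i=0$ let $R_i=1$. Otherwise write $\pi'(a_i)\xi=c_i\xi+s_i\xi_i$ with $\xi_i$ a unit vector orthogonal to $\xi$, and let $R_i$ be the unitary with matrix
\begin{equation*}
\begin{pmatrix}c_i&-s_i\\ s_i&c_i\end{pmatrix}
\end{equation*}
with respect to $(\xi,\xi_i)$ that is the identity on $\{\xi,\xi_i\}^\perp$. Then $\tau(a_i)=R_i^*\pi'(a_i)$ defines a representation $\tau$ of $\F_d$ that fixes $\xi$, and
\begin{equation}\label{eq:rotate}
\|\pi'(a_i)-c_i\tau(a_i)\|=\|R_i-c_i\|\leq\max\{s_i,1-c_i\}=s_i.
\end{equation}

Let $\sigma_\infty$ be a faithful essential representation of $C^*(\F_d)$ on a separable space. The representations
\begin{equation*}
\Pi=\pi\oplus(\tau\otimes\sigma_\infty),\qquad\Pi'=\pi\oplus(\pi'\otimes\sigma_\infty)
\end{equation*}
act on the same space. The first contains $\sigma_\infty$, so it is faithful and essential on $C^*(\F_d)$. Hence the operators $c_i\Pi(a_i)$ form a set of modulus $0$. By (\ref{eq:rotate}) and the inequality $1-c_i\leq s_i$ we have $\|\Pi'(a_i)-c_i\Pi(a_i)\|\leq s_i$. So (\ref{eq:lipschitz}) gives
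\begin{equation*}
\qd(\Pi'(S))\leq\max_is_i\leq\sqrt{1-\rho_\pi^2}.
\end{equation*}
Finally $\pi'\otimes\sigma_\infty\prec\pi\otimes\sigma_\infty\prec\pi$, so $\Pi'$ is approximately unitarily equivalent to $\pi$.
\end{proof}

Following \cite{Brown13}, call a representation an \textbf{$\ell^p$-representation} if the matrix coefficients of vectors from some dense subspace all lie in $\ell^p(\F_d)$. The algebra $C^*_{\ell^p}(\F_d)$ is the completion of $\C[\F_d]$ in the supremum of the norms of these representations, and $C^*_{\ell^2}(\F_d)=C^*_r(\F_d)$. Set
\begin{equation*}
q=2d-1,\qquad\gamma_p=\frac{q^{1/p}+q^{1-1/p}}{2d},\qquad M=\frac1{2d}\sum_{i=1}^d(a_i+a_i^{-1}).
\end{equation*}

\begin{lemma}\label{lem:lpnorm}
For $2\leq p<\infty$ the norm of $M$ in $C^*_{\ell^p}(\F_d)$ is $\gamma_p$.
\end{lemma}
\begin{proof}
This is a known consequence of the theory of spherical functions \cite{Figa83} and of \cite{Okayasu14}. A direct proof is given in the Appendix, Section \ref{app:lp}.
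\end{proof}

\begin{corollary}\label{cor:lp}
Let $2\leq p<\infty$ and let $\sigma_p$ be a faithful essential representation of $C^*_{\ell^p}(\F_d)$ on a separable Hilbert space. Then
\begin{equation*}
\qd(\{\sigma_p(a_i):1\leq i\leq d\})=\sqrt{1-\gamma_p^2}.
\end{equation*}
As $p$ runs through $[2,\infty)$, the modulus takes each value in $(0,1-1/d]$ exactly once.
\end{corollary}
\begin{proof}
Direct sums of $\ell^p$-representations are $\ell^p$-representations, so $\sigma_p$ is weakly equivalent to one. The tensor product of an $\ell^p$-representation with any representation is again an $\ell^p$-representation. Hence Theorem \ref{thm:ideal} applies to $\sigma_p$. Permutations of the basis preserve the norm of $C^*_{\ell^p}(\F_d)$, so as in Remark \ref{rem:uniform} the uniform measure is a minimizer. By Lemma \ref{lem:lpnorm}, $\rho_{\sigma_p}=\gamma_p$. Finally, $\gamma_p$ is continuous and strictly increasing in $p$, with $\gamma_2=\sqrt{2d-1}/d$ and $\gamma_p\to1$.
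\end{proof}

Theorems \ref{thm:main} and \ref{thm:converse} leave a gap, which suggests the following.

\begin{question}
Does (\ref{eq:formula}) hold in every hyperlinear group? Does the bound $\qd(\lambda(S))\leq1-1/|S|$ of Corollary \ref{cor:extremal} hold in every group?
\end{question}

\appendix
\section{Appendices}

\subsection{Proof of Lemma \ref{lem:amplify}}\label{app:amplify}
We use tensor powers, as in the proof of \cite[Theorem 2.8]{Carrion13}.
\begin{proof}
Let $F\subseteq\Gamma$ be finite and let $\ve>0$. Since $\Gamma$ is countable, it is enough to find a map $u$ into a finite dimensional unitary group and a unit vector $\eta$ such that $\|u(gh)-u(g)u(h)\|<\ve$ for $g,h\in F$, and $|\la u(g)\eta,\eta\ra|<\ve$ for $g\in F\setminus\{e\}$.

Lift an MF embedding to maps $w_n:\Gamma\to U(k_n)$. These are asymptotically multiplicative, and there is $\delta\in(0,2)$ such that each $g\in F\setminus\{e\}$ satisfies $\|w_n(g)-1\|\geq\delta$ for infinitely many $n$. Choose $m$ with $(1-\delta^2/4)^{m/2}<\ve$. For each $g\in F\setminus\{e\}$ choose one such index $n(g)$, so large that $w_{n(g)}$ is multiplicative on $F\times F$ up to an error less than $\ve/(m|F|)$.

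Let $\zeta_g$ be a unit eigenvector of $w_{n(g)}(g)$ whose eigenvalue $z$ satisfies $|z-1|\geq\delta$. The unit vector $\eta_g=2^{-1/2}(1\oplus\zeta_g)$ satisfies
\begin{equation*}
|\la(1\oplus w_{n(g)}(g))\eta_g,\eta_g\ra|=\frac{|1+z|}{2}\leq(1-\delta^2/4)^{1/2}.
\end{equation*}
Under tensor products the errors add and the coefficients multiply. So we may take
\begin{equation*}
u=\bigotimes_{g\in F\setminus\{e\}}(1\oplus w_{n(g)})^{\otimes m},\qquad\eta=\bigotimes_{g\in F\setminus\{e\}}\eta_g^{\otimes m}.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Lemma \ref{lem:lpnorm}}\label{app:lp}
The upper bound uses the spectral radius argument of Cowling, Haagerup and Howe \cite{Cowling88}.
\begin{proof}
Left convolution by $2dM$ is the adjacency operator of a $(q+1)$-regular tree with vertex set $\F_d$. Fix an end of the tree, and let $g'$ be the neighbor of $g$ in the direction of that end. The adjacency operator is $A_1+A_2$, where $(A_1f)(g)=f(g')$ and $(A_2f)(g)=\sum_{h'=g}f(h)$. Let $p'$ be the exponent conjugate to $p$. On $\ell^{p'}(\F_d)$ we have $\|A_1\|=q^{1/p'}$, and $\|A_2\|\leq q^{1/p}$ by H\"older's inequality. Hence the function $M^n\in\C[\F_d]$ has $\ell^{p'}$-norm at most $\gamma_p^n$.

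Let $\pi$ be an $\ell^p$-representation and let $\eta$ be a vector whose coefficient $\varphi=\la\pi(\cdot)\eta,\eta\ra$ lies in $\ell^p(\F_d)$. Then $\la\pi(M)^{2n}\eta,\eta\ra\leq\gamma_p^{2n}\|\varphi\|_{\ell^p}$ for all $n$. So the spectral measure of $\pi(M)$ at $\eta$ is supported in $[-\gamma_p,\gamma_p]$. Such vectors are dense, and therefore $\|\pi(M)\|\leq\gamma_p$.

For $p=2$ the reverse inequality is Kesten's formula $\|\lambda(M)\|=\gamma_2$. Let $p>2$ and take $q^{-1/2}<z<q^{-1/p}$. The function $\psi(g)=z^{|g|}$, where $|g|$ is the word length, is positive definite by \cite{Haagerup79}. It lies in $\ell^p(\F_d)$ but not in $\ell^2(\F_d)$, and its GNS representation $\pi_\psi$ is an $\ell^p$-representation. Put $\gamma=(z^{-1}+qz)/(2d)$, so that $\gamma>\gamma_2$. Counting neighbors gives $M*\psi=\gamma\psi-(\gamma-z)\delta_e$. Iterating,
\begin{equation*}
\psi=(\gamma-z)\sum_{j=0}^{n-1}\gamma^{-j-1}M^j+\gamma^{-n}M^n*\psi.
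\end{equation*}
The sum converges in $\ell^2(\F_d)$ as $n\to\infty$, because $\gamma>\|\lambda(M)\|$. Also $|M^n*\psi|\leq\|\pi_\psi(M)\|^n$ pointwise. If $\|\pi_\psi(M)\|<\gamma$, then the last term tends to $0$ pointwise and $\psi\in\ell^2(\F_d)$, which is false. Thus $\|\pi_\psi(M)\|\geq\gamma$, and $\gamma\to\gamma_p$ as $z$ increases to $q^{-1/p}$.
\end{proof}

\end{document}
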